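\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\T{\mathsf T}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cU{\mathcal U}
\def\vh{\mathbf h}
\def\vm{\mathbf m}
\def\fl#1{\left\lfloor#1\right\rfloor}

\begin{document}

\title[The largest gap in dilated sequences]{On the Largest Gap in Dilated Integer Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a sequence $(a_n)$ of distinct integers and a real $\alpha$, let
$G_N(\alpha)$ be the largest gap between the points
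$\alpha a_1,\ldots,\alpha a_N$ modulo one. It is classical that
$G_N(\alpha)\le N^{-1/2+o(1)}$ for almost all $\alpha$, whereas random
points have gaps of size at most $N^{-1+o(1)}$.

We go beyond the exponent $1/2$ for every polynomial sequence of degree
$d\ge2$ and for every sequence with $a_n=n^{1+o(1)}$. We obtain the exponent
$2/3$ for the squares, $19/33$ for the primes, and at least
$\max\{5/9,\,1-2/\sqrt d\}$ in degree $d$. For all sequences with
$n\log(a_{n+1}/a_n)\to\infty$ we obtain the optimal exponent $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, let $\|x\|$ be the distance from $x$ to the nearest
integer, and put $\e(x)=\exp(2\pi ix)$. For a finite nonempty set
$\cA\subseteq\Z$ and a real $\alpha$, the points $\alpha a$, $a\in\cA$, cut
$\T$ into arcs. The longest of these arcs has length
\begin{equation}
\label{eq:G}
G(\alpha;\cA)=2\sup_{\beta\in\T}\,\min_{a\in\cA}\|\alpha a-\beta\|.
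\end{equation}
For an integer sequence $(a_n)_{n=1}^\infty$ we write
$$
G_N(\alpha)=G\left(\alpha;\{a_1,\ldots,a_N\}\right).
$$
We call an exponent $\vartheta$ \emph{admissible} for this sequence if, for
almost all $\alpha$,
$$
G_N(\alpha)\le N^{-\vartheta+o(1)},\qquad N\to\infty .
$$
Since $G_N(\alpha)\ge1/N$, no exponent larger than $1$ is admissible.

The metric discrepancy bounds of Erd\H os and Koksma~\cite{ErKo} and
Cassels~\cite{Cas} show that $1/2$ is admissible for every increasing
sequence of integers. The same exponent appears in the work of Alon and
Peres~\cite{AlPe} on dense dilates of finite sets. Konyagin, Ruzsa and
Schlag~\cite{KRS}, who studied a question of Koml\'os, proved that a typical
dilate of any $N$ integers has largest gap $O(N^{-1/2})$. Their examples only
force gaps of order $N^{-1}\log N$, and they left the true order open.

The exponent $1$ is known at the two extremes of growth. For $a_n=n$ it
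follows from the metric theory of continued fractions. For lacunary
sequences it is due to Chow and Technau~\cite{ChTe}. Their result was refined
by Stefanescu~\cite{Stef}, and recently Peres and Yang~\cite{PeYa} have found
the exact order $N^{-1}\log N$.

Between these extremes lie the polynomial sequences and the primes. The
points $\alpha n^d$ are expected to behave like random ones. Their pair
correlation is Poissonian for almost all $\alpha$ by a theorem of Rudnick and
Sarnak~\cite{RuSa}, and Technau and Walker~\cite{TeWa} have results on triple
correlations for $d=2$. Such statistics, however, do not see a single large
gap. We are not aware of any admissible exponent larger than $1/2$ in the
literature, either for a polynomial of degree $d\ge2$ or for the primes.

The difficulty lies in the supremum in~\eqref{eq:G}. For the single target
$\beta=0$ one can reach the exponent $1$; see Hauke-Treuer and
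Munsch~\cite{HaMu}. In general, the second moment shows that a random arc of
length $1/H$ is empty with probability $O(H/N)$. There are about $H$ arcs to
control, so this argument stops at $H=N^{1/2}$.

A supremum over some parameters, for almost all values of the others, is
also the subject of the work of Wooley~\cite{Wool} and of Chen and
Shparlinski~\cite{ChSh-New,ChSh} on Weyl sums. The key observation
of~\cite{ChSh-New,ChSh} is that a large value persists on a whole box of
parameters. A mean value theorem then bounds the number of such boxes, and
hence the measure of their projection. Here we apply this idea to the pairs
$(\alpha,\beta)$ for which $\beta$ lies in a gap. We also use the boxes in
two further ways. Inside a box we may move $\alpha$ to a fraction with a
prime denominator, or we may freeze the small terms of the sequence while the
large ones keep moving.

\section{Bounds on the largest gap}

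\subsection{Notation and conventions}

We write $U\ll V$, $V\gg U$ or $U=O(V)$ when $|U|\le CV$ for a constant $C$.
This constant may depend on the sequence and on the fixed parameters $\eps$,
$\eta$ and $J$. A term $O(\eta)$ in an exponent always has an absolute
implied constant. The symbol $o(1)$ stands for a quantity, of either sign,
which tends to zero.

Lebesgue measure on $\T$ is denoted by $\lambda$. The letter $q$ is reserved
for primes. We put $\e_q(x)=\e(x/q)$, and $\overline x$ is the inverse of $x$
modulo $q$. The bound $n^{o(1)}$ for the number of divisors of $n$ is used
freely.

\subsection{Main results}

We begin with the squares.

\begin{theorem}
\label{thm:quad}
Let $P\in\Z[T]$ be of degree $2$. Then the exponent $2/3$ is admissible for
the sequence $a_n=P(n)$.
\end{theorem}

For faster growth we have a result which needs no algebraic structure.

\begin{theorem}
\label{thm:growth}
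Let $c>2$ be real, and let $(a_n)$ be an increasing sequence of positive
integers with
$$
a_n\le n^{c+o(1)}\qquad\text{and}\qquad a_{n+1}-a_n\ge n^{c-1+o(1)}.
$$
Then the exponent $2/3-1/(3c)$ is admissible.
\end{theorem}

This covers the sequences $\fl{n^c}$. After changing the sign and discarding
finitely many terms, it also covers all polynomials of degree $c\ge3$. For
large degrees one can do much better.

\begin{theorem}
\label{thm:high}
Let $P\in\Z[T]$ be of degree $d\ge3$. Then for every integer $J\ge1$ the
exponent
$$
\vartheta(d,J)=\frac1{J+1}\sum_{j=0}^{J-1}\left(1-\frac2d\right)^j
$$
is admissible for the sequence $a_n=P(n)$.
\end{theorem}

Bernoulli's inequality gives
$$
\vartheta(d,J)\ge1-\frac1{J+1}-\frac{J-1}d,
$$
which exceeds $1-2/\sqrt d$ for $J=\lfloor\sqrt d\rfloor$. Thus the exponent
$1/2$ is improved in every degree, and our exponents tend to the best
possible value as $d\to\infty$.

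\begin{cor}
\label{cor:poly}
Let $P\in\Z[T]$ be of degree $d\ge2$. Put $\vartheta_2=2/3$ and
$$
\vartheta_d=\max\left\{\frac23-\frac1{3d},\ 1-\frac2{\sqrt d}\right\}\ge\frac59,
\qquad d\ge3 .
$$
Then for almost all $\alpha$ we have
$$
\sup_{\beta\in\R}\,\min_{1\le n\le N}\|\alpha P(n)-\beta\|
\le N^{-\vartheta_d+o(1)},\qquad N\to\infty .
$$
\end{cor}

As soon as the growth is regular and faster than polynomial, we determine the
exponent exactly.

\begin{theorem}
\label{thm:super}
Let $(a_n)$ be a sequence of positive integers with
$$
n\log(a_{n+1}/a_n)\to\infty .
$$
Then $G_N(\alpha)=N^{-1+o(1)}$ for almost all $\alpha$.
\end{theorem}

Theorem~\ref{thm:super} applies, for example, to
$a_n=\lfloor\exp(n^\gamma)\rfloor$ with any $\gamma>0$, and to
$a_n=\lfloor n^{\log\log(n+2)}\rfloor$. So lacunarity is far from necessary
for the exponent $1$.

Finally we turn to slow growth.

\begin{theorem}
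\label{thm:dense}
Let $(a_n)$ be any increasing sequence of positive integers with
$a_n\le n^{1+o(1)}$. Then the exponent $19/33$ is admissible.
\end{theorem}

\begin{cor}
\label{cor:primes}
For almost all $\alpha$ we have, with $p$ running over the primes,
$$
\sup_{\beta\in\R}\,\min_{p\le X}\|\alpha p-\beta\|\le X^{-19/33+o(1)},
\qquad X\to\infty .
$$
\end{cor}

We do not reach the expected exponent $1$ for a fixed polynomial or for the
primes. Nor do we improve the bound of~\cite{KRS} for completely arbitrary
sets.

\section{Preliminaries}

\subsection{Gaps and trigonometric polynomials}

All our theorems are deduced from measure estimates.

\begin{lemma}
\label{lem:BC}
Let $0<\vartheta\le1$. Suppose that for each sufficiently small $\eps>0$
there are $C,\kappa>0$ such that, with $H=\fl{N^{\vartheta-\eps}}$,
$$
\lambda\left(\{\alpha\in\T:~G_N(\alpha)>C/H\}\right)\ll N^{-\kappa}.
$$
Then $\vartheta$ is admissible.
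\end{lemma}

\begin{proof}
Apply the Borel--Cantelli lemma along the powers of $2$, and use that
$G_N(\alpha)$ is nonincreasing in $N$. Then let $\eps$ run through a sequence
tending to zero.
\end{proof}

From now on $H\ge12$ is an integer. We detect gaps with Selberg's minorant,
see~\cite[Chapter~1]{Mont}.

\begin{lemma}
\label{lem:Selberg}
There are complex numbers $c_h$, $0<|h|\le H$, with $|c_h|\le3$ and the
following property. Given finitely many integers $a$ with weights $w_a\ge0$
of total mass $W$, the function
\begin{equation}
\label{eq:F}
F(\alpha,\beta)=\sum_{0<|h|\le H}c_h\sum_aw_a\,\e\left(h(\alpha a-\beta)\right)
\end{equation}
is real, and $F(\alpha,\beta)\le-W$ whenever $\|\alpha a-\beta\|>1/H$ for all
these $a$.
\end{lemma}

\begin{proof}
The indicator function of the arc $[-1/H,1/H]$ has a real trigonometric
minorant $S$ of degree at most $H$ with
$$
\widehat S(0)=\frac2H-\frac1{H+1}\ge\frac1H
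\qquad\text{and}\qquad|\widehat S(h)|\le\frac3H .
$$
Take $c_h=\widehat S(h)/\widehat S(0)$ and sum the inequalities
$w_aS(\alpha a-\beta)\le0$.
\end{proof}

In particular, if the points $\alpha a$ leave a gap longer than $4/H$, then
$|F(\alpha,\beta)|\ge W$ for all $\beta$ in an arc of length $2/H$.

\subsection{Packing gaps in boxes}

If $|a|\le X$ and $\alpha$ moves by at most $1/(HX)$, then $\alpha a$ moves
by at most $1/H$. Hence a gap of a few times $1/H$ persists on a box of size
$1/(HX)\times1/H$ in the $(\alpha,\beta)$-plane. We draw two consequences.

The first one places a fraction with prime denominator in almost every box.
The covering estimate in its proof is that of Jutila~\cite{Jut}.

\begin{lemma}
\label{lem:prime}
Let $X\ge1$, $\cA\subseteq[-X,X]\cap\Z$ and $Q\ge(HX)^{1/2}$. Let $B$ be the
number of fractions $b/q$ with $Q<q\le2Q$ and $1\le b<q$ for which
$G(b/q;\cA)>4/H$. Then
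$$
\lambda\left(\{\alpha\in\T:~G(\alpha;\cA)>12/H\}\right)
\ll\frac B{HX}+\frac{HX}{Q^2}(\log Q)^4 .
$$
\end{lemma}

\begin{proof}
Put $\rho=4/(HX)$. If $G(\alpha;\cA)>12/H$ and $\|\alpha-b/q\|\le\rho$, then
$G(b/q;\cA)>4/H$. So the bad $\alpha$ which lie within $\rho$ of one of our
fractions have measure at most $2\rho B$. It remains to bound the measure of
the $\alpha$ which lie within $\rho$ of none of them.

Let $R\gg Q^2/\log Q$ be the number of all our fractions, and put
$$
f(\alpha)=\frac1R\sum_{q}\sum_{b=1}^{q-1}\varphi(\alpha-b/q),\qquad
\varphi(x)=\rho^{-1}\max\{0,1-\|x\|/\rho\}.
$$
Then $\widehat f(0)=1$. The sum of $\e_q(kb)$ over $b$ equals $q-1$ if
$q\mid k$, and $-1$ otherwise. Hence for $k\ne0$,
$$
|\widehat f(k)|\ll R^{-1}Q\log(2|k|)\min\{1,(\rho k)^{-2}\}.
$$
By Parseval's identity, the set where $f=0$ has measure at most
$$
\int_\T|f(\alpha)-1|^2d\alpha\ll\rho^{-1}Q^{-2}(\log Q)^4 .
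$$
This completes the proof.
\end{proof}

The second consequence is that blocks of very different sizes miss a given
arc almost independently. It is a counterpart of the method of diminishing
ranges in Waring's problem, see~\cite[Chapters~5 and~6]{Vau}.

\begin{lemma}
\label{lem:nested}
Let $\cA_1,\ldots,\cA_J$ be finite nonempty sets of integers with union
$\cA$. For each $j$ let $Z_j\ge1$ be an integer such that $|a|\le Z_j$ for
all $a\in\cA_{j+1}\cup\ldots\cup\cA_J$. Let $V_j$ be the number of solutions
to
\begin{equation}
\label{eq:V}
|ha-h'a'|\le HZ_j,\qquad0<|h|,|h'|\le H,\quad a,a'\in\cA_j .
\end{equation}
Then
$$
\lambda\left(\{\alpha\in\T:~G(\alpha;\cA)>(2J+2)/H\}\right)
\ll H\prod_{j=1}^J\frac{V_j}{(\#\cA_j)^2}.
$$
\end{lemma}

\begin{proof}
For $\beta\in\T$ and $1\le j\le J$, let $\cE_j(\beta)$ be the set of
$\alpha\in\T$ such that
$$
\|\alpha a-\beta\|>(J+1-j)/H\qquad
\text{for all }a\in\cA_j\cup\ldots\cup\cA_J,
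$$
and put $\cE_{J+1}(\beta)=\T$. If $G(\alpha;\cA)>(2J+2)/H$, then
$\alpha\in\cE_1(\beta)$ for one of the $H$ multiples $\beta$ of $1/H$. It is
therefore enough to show that, uniformly in $\beta$,
\begin{equation}
\label{eq:step}
\lambda(\cE_j(\beta))\ll\frac{V_j}{(\#\cA_j)^2}\,\lambda(\cE_{j+1}(\beta)).
\end{equation}

Divide $\T$ into arcs $I$ of length $1/(HZ_j)$. As $\alpha$ runs through $I$,
the points $\alpha a$ with $a\in\cA_{j+1}\cup\ldots\cup\cA_J$ move by at most
$1/H$. Thus every arc which meets $\cE_j(\beta)$ is contained in
$\cE_{j+1}(\beta)$.

Let $F_j$ be the function~\eqref{eq:F} for $\cA_j$ with unit weights. By
Lemma~\ref{lem:Selberg},
$$
\lambda(\cE_j(\beta)\cap I)\le\frac1{(\#\cA_j)^2}\int_I|F_j(\alpha,\beta)|^2d\alpha .
$$
We majorise the indicator function of $I$ by a nonnegative function on $\R$
of integral $O(\lambda(I))$ whose Fourier transform is supported in
$[-HZ_j,HZ_j]$. Expanding the square, we see that the integral is
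$O(\lambda(I)V_j)$. Summing over the arcs which meet $\cE_j(\beta)$, we
obtain~\eqref{eq:step}.
\end{proof}

\subsection{Mean values and the large sieve}

We need the following standard estimates. If real numbers $\xi_\nu$ are
$\delta$-separated and $T>0$, then by~\cite{MoVa},
\begin{equation}
\label{eq:MV}
\frac1T\int_{-T}^T\Bigl|\sum_\nu b_\nu\exp(i\xi_\nu t)\Bigr|^2dt
\ll\left(1+\frac1{\delta T}\right)\sum_\nu|b_\nu|^2 .
\end{equation}
For complex numbers $b_n$, $1\le n\le X$, the large sieve
(see~\cite[Chapter~7]{IwKow}) gives
\begin{equation}
\label{eq:LS-add}
\sum_{q\le2Q}q\sum_{r\in\F_q}
\Bigl|\sum_{n\equiv r\bmod q}b_n-\frac1q\sum_nb_n\Bigr|^2
\ll(X+Q^2)\sum_n|b_n|^2
\end{equation}
and, with $\chi$ running over the nonprincipal characters modulo $q$,
\begin{equation}
\label{eq:LS-mult}
\sum_{q\le2Q}\sum_{\chi\ne\chi_0}\Bigl|\sum_nb_n\chi(n)\Bigr|^2
\ll(X+Q^2)\sum_n|b_n|^2 .
\end{equation}

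The next lemma, which is also well known, converts~\eqref{eq:V} into a mean
value.

\begin{lemma}
\label{lem:log}
Let $\mathcal X$ and $\mathcal Y$ be finite sets of positive reals, and let
$T>0$. The number of solutions to
$$
\left|\log\frac{xy}{x'y'}\right|\le\frac1T,\qquad
x,x'\in\mathcal X,\quad y,y'\in\mathcal Y,
$$
is at most a constant multiple of
$$
\frac1T\int_{-T}^T\Bigl|\sum_{x\in\mathcal X}x^{it}\Bigr|^2
\Bigl|\sum_{y\in\mathcal Y}y^{it}\Bigr|^2dt .
$$
\end{lemma}

\begin{proof}
Insert the weight $1-|t|/T$ and expand the squares. The integral
$T^{-1}\int_{-T}^T(1-|t|/T)\exp(i\xi t)\,dt$ is nonnegative for all real
$\xi$, and is at least $1/2$ for $|\xi|\le1/T$.
\end{proof}

\subsection{Points on a family of cubic curves}

By a theorem of Heath-Brown~\cite[Theorem~3]{HB}, an absolutely irreducible
integral ternary form of degree $k$ has at most $H^{2/k+o(1)}$ primitive zeros
in $[-H,H]^3$, uniformly in its coefficients. A form which is irreducible
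over $\Q$ but not absolutely irreducible has $O(1)$ primitive zeros, by
B\'ezout's theorem. Summing over common divisors, we see that a form of
degree $2$ or $3$ which is irreducible over $\Q$ has at most $H^{1+o(1)}$
integer zeros in $[-H,H]^3$.

\begin{lemma}
\label{lem:cubic}
For $M\ge1$, the number $Z(H,M)$ of integer solutions to
$$
\sum_{i=1}^4h_i=0,\qquad\sum_{i=1}^4\frac{m_i^2}{h_i}=0,\qquad
0<|h_i|\le H,\quad|m_i|\le M,
$$
satisfies
$$
Z(H,M)\ll H^3+H^2M^2+H^{1+o(1)}M^4 .
$$
\end{lemma}

\begin{proof}
The vector $\vm=\mathbf0$ contributes $O(H^3)$. Fix $\vm\ne\mathbf0$,
substitute $h_4=-h_1-h_2-h_3$ and clear denominators. This gives a ternary
cubic form $C_\vm$. The reciprocals of pairwise nonproportional linear forms
are linearly independent, so $C_\vm$ is not the zero form. Hence it has
$O(H^2)$ zeros in our range.

Call $\vm$ \emph{special} if at least two of its coordinates vanish, or if
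its coordinates split into two pairs with equal squares. There are $O(M^2)$
special vectors, and they contribute $O(H^2M^2)$.

Let $\vm$ not be special. We claim that every rational linear factor of
$C_\vm$ is proportional to one of $h_1,\ldots,h_4$. Suppose that there is
another one, and restrict to the two-dimensional space on which it vanishes.
There $h_1,\ldots,h_4$ are nonzero linear forms, not all proportional, and
$\sum m_i^2/h_i$ vanishes identically. Group these forms into classes of
proportional ones. By linear independence, the sum of $m_i^2/h_i$ over each
class is zero.

No class has three elements, since $\sum h_i=0$ would put the fourth form in
it too. Also, $m_i=0$ whenever $h_i$ is alone in its class or its partner
$h_j$ has $m_j=0$. As at least three of the $m_i$ are nonzero, there are two
classes of size two, say $\{h_1,h_2\}$ and $\{h_3,h_4\}$. The form
$h_1+h_2=-h_3-h_4$ is then a multiple of both $h_1$ and $h_3$, so it is zero.
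This gives $m_1^2=m_2^2$ and $m_3^2=m_4^2$, a contradiction.

Thus, for nonspecial $\vm$, every solution is a zero of a factor of $C_\vm$
of degree $2$ or $3$ which is irreducible over $\Q$. Each of the $O(M^4)$
such vectors therefore contributes at most $H^{1+o(1)}$.
\end{proof}

\section{Proofs of Bounds Using Prime Denominators}

In this section $\eps>0$ is small, $\eta>0$ is sufficiently small in terms of
$\eps$, and $N$ is large.

\subsection{Proof of Theorem~\ref{thm:quad}}

We reduce to complete Gauss sums, as is customary in the study of
$\alpha n^2$, and then exploit the average over the modulus.

Write $P(T)=p_2T^2+p_1T+p_0$. The set $\cA=\{P(1),\ldots,P(N)\}$ lies in
$[-X,X]$, where $X=(|p_0|+|p_1|+|p_2|)N^2$. Put
$$
H=\fl{N^{2/3-\eps}},\qquad Q=N^\eta(HX)^{1/2},\qquad M=N^{2\eta}H^{1/2},
$$
and let $B$ be as in Lemma~\ref{lem:prime}.

Fix a nonzero smooth function $w\ge0$ supported in $(0,1)$. Let $F$ be the
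function~\eqref{eq:F} for the integers $P(n)$ with weights $w(n/N)$. The
total mass is $W\gg N$, so Lemma~\ref{lem:Selberg} gives
\begin{equation}
\label{eq:B}
B\ll HN^{-4}\,\Sigma,\qquad
\Sigma=\sum_{Q<q\le2Q}\sum_{b=1}^{q-1}\int_\T F(b/q,\beta)^4d\beta .
\end{equation}
With
$$
S_q(u)=\sum_nw(n/N)\,\e_q(uP(n))
$$
we have
$$
\int_\T F(b/q,\beta)^4d\beta
=\sum_{\substack{0<|h_i|\le H\\h_1+\ldots+h_4=0}}\ \prod_{i=1}^4c_{h_i}S_q(bh_i).
$$

Since $q>H$ and $N$ is large, $q\nmid2p_2u$ for every $u=bh_i$. Poisson
summation yields
$$
S_q(u)=\frac Nq\sum_{m\in\Z}\widehat w(mN/q)\sum_{r\in\F_q}\e_q(uP(r)+mr).
$$
As $MN/Q\gg N^\eta$, the terms with $|m|>M$ contribute $O(N^{-100})$.
Completing the square, we find that the inner sum equals
$$
\gamma_q\sqrt q\left(\frac{p_2u}q\right)
\e_q\left(u(p_0-\overline{4p_2}\,p_1^2)-\overline{2p_2}\,p_1m
-\overline{4p_2u}\,m^2\right),
$$
where $\gamma_q\in\{1,i\}$ depends only on $q$.

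Now multiply the four sums with $u=bh_i$ and $m=m_i$. The product of the
Legendre symbols does not depend on $b$. The terms linear in $u$ cancel
because $\sum h_i=0$. So the only dependence on $b$ is through the factor
$$
\e_q\Bigl(-\overline{4p_2b}\sum_{i=1}^4\overline{h_i}\,m_i^2\Bigr).
$$
The sum of this factor over $b$ is $q-1$ if $q$ divides the integer
$$
D(\vh,\vm)=h_1h_2h_3h_4\sum_{i=1}^4\frac{m_i^2}{h_i},
$$
and is $-1$ otherwise.

If $D(\vh,\vm)\ne0$, then it has $O(1)$ prime factors larger than $Q$, since
it is at most $N^{O(1)}$ in absolute value. The absolute values of the sums
over $b$, added over $q$, then total $O(Q)$. If $D(\vh,\vm)=0$, they total
$O(Q^2)$. Hence
$$
\Sigma\ll\frac{N^4}{Q^2}\left(H^3M^4Q+Z(H,M)Q^2\right).
$$
Lemma~\ref{lem:cubic} gives $Z(H,M)\ll H^3N^{O(\eta)}$. Substituting
in~\eqref{eq:B}, we obtain
$$
\frac B{HX}\ll N^{O(\eta)}\left(H^{9/2}N^{-3}+H^3N^{-2}\right)
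\ll N^{-3\eps+O(\eta)}.
$$
The second term in Lemma~\ref{lem:prime} is $N^{-2\eta+o(1)}$. The result now
follows from Lemma~\ref{lem:BC}.

\subsection{Proof of Theorem~\ref{thm:dense}}

The residue classes modulo $q$ missed by the sequence are few, by the large
sieve. On the other hand, they contain a long arithmetic progression for each
bad numerator. We compare these facts by an arithmetic form of the bush
argument of Bourgain~\cite{Bour}. This leads to the product of an interval
and an arbitrary set in $\F_q$, a problem studied by Banks and
Shparlinski~\cite{BaSh}.

Let $\cA=\{a_1,\ldots,a_N\}$ and $X=a_N=N^{1+o(1)}$. Put
$$
H=\fl{N^{19/33-\eps}},\quad Q=N^\eta(HX)^{1/2},\quad
L=\fl{Q/H},\quad U=N^{3\eta-1}Q^2 .
$$
Then
\begin{equation}
\label{eq:sizes}
\begin{split}
Q&=N^{26/33-\eps/2+O(\eta)},\qquad L=N^{7/33+\eps/2+O(\eta)},\\
U&=N^{19/33-\eps+O(\eta)} .
\end{split}
\end{equation}
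In particular, $X\le Q^2$, $L^7\le Q^2$ and $U=o(Q)$.

For $Q<q\le2Q$, let $\cU_q\subseteq\F_q$ be the set of residue classes which
contain no element of $\cA$. Apply~\eqref{eq:LS-add} to the indicator
function of $\cA$. Each class in $\cU_q$ contributes $N^2/q$ to the left-hand
side, so
$$
\sum_{Q<q\le2Q}\#\cU_q\ll Q^3/N .
$$
Next put $I(\chi)=\sum_{j=1}^L\chi(j)$. Applying~\eqref{eq:LS-mult} to the
coefficients of $I(\chi)^7$, we get
$$
\sum_{Q<q\le2Q}\sum_{\chi\ne\chi_0}|I(\chi)|^{14}\le Q^2L^7N^{o(1)}.
$$
Therefore all but $O(QN^{-3\eta})$ of our primes satisfy
\begin{equation}
\label{eq:good}
\#\cU_q\le U\qquad\text{and}\qquad
\sum_{\chi\ne\chi_0}|I(\chi)|^{14}\le N^{4\eta}QL^7 .
\end{equation}

We claim that for such a prime there are fewer than $QN^{-3\eta}$ residues
$b\ne0$ with $G(b/q;\cA)>4/H$. Suppose not. For each of these $b$, the set
$b\cA$ misses $2L$ consecutive residues modulo $q$. So $\cU_q$ contains a
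progression of length $2L$ with difference $t=\overline b$. Each of its first
$L$ terms $x$ satisfies
\begin{equation}
\label{eq:bush}
x+jt\in\cU_q,\qquad j=1,\ldots,L .
\end{equation}
By the pigeonhole principle, there is one $x\in\cU_q$ for
which~\eqref{eq:bush} holds for all $t$ in a set $\cD\subseteq\F_q^*$ of size
\begin{equation}
\label{eq:D}
D\ge N^{-3\eta}QL/U .
\end{equation}

Let $E$ be the number of solutions to $jt=j't'$ in $\F_q$ with
$1\le j,j'\le L$ and $t,t'\in\cD$. By~\eqref{eq:bush} and the Cauchy
inequality,
$$
U\ge\#\cU_q\ge D^2L^2/E .
$$
Write $\Delta(\chi)=\sum_{t\in\cD}\chi(t)$. We have $|\Delta(\chi)|\le D$ and
$\sum_\chi|\Delta(\chi)|^2=(q-1)D$. Hence, by the H\"older inequality
and~\eqref{eq:good},
\begin{align*}
E&=\frac1{q-1}\sum_\chi|\Delta(\chi)|^2|I(\chi)|^2\\
&\ll\frac{D^2L^2}Q+\Bigl(\frac1Q\sum_\chi|\Delta(\chi)|^{7/3}\Bigr)^{6/7}
\Bigl(\frac1Q\sum_{\chi\ne\chi_0}|I(\chi)|^{14}\Bigr)^{1/7}\\
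&\ll\frac{D^2L^2}Q+N^\eta D^{8/7}L .
\end{align*}
Since $U=o(Q)$, it follows that $U\gg N^{-\eta}D^{6/7}L$. Together
with~\eqref{eq:D} this gives
$$
U^{13}\gg N^{-25\eta}Q^6L^{13}.
$$
By~\eqref{eq:sizes}, the left-hand side is $N^{247/33-13\eps+O(\eta)}$, while
the right-hand side is $N^{247/33+7\eps/2+O(\eta)}$. This contradiction
proves the claim.

Thus in Lemma~\ref{lem:prime} we have $B\ll Q^2N^{-3\eta}=HXN^{-\eta}$, and so
$$
\lambda\left(\{\alpha\in\T:~G_N(\alpha)>12/H\}\right)\ll N^{-\eta}.
$$
Lemma~\ref{lem:BC} completes the proof.

\section{Proofs of Bounds Using Blocks of Different Sizes}

Again $\eps>0$ is small and $N$ is large. Recall that adding points to a set
cannot increase its largest gap.

\subsection{Proof of Theorem~\ref{thm:growth}}

Let $0<\eta<\eps$ and put
$$
H=\fl{N^{(2c-1)/(3c)-\eps}},\qquad Y=\fl{N^{(c-1)/c-\eta}},\qquad
Z=N^{c-1-\eta}.
$$
As $c>2$, we have $H\le Y$. Consider the two blocks
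$$
\cA_1=\{a_n:~N/2<n\le N\}\qquad\text{and}\qquad\cA_2=\{a_n:~n\le Y\}.
$$
By our assumptions, $\cA_1$ is $Z$-separated and $\cA_2\subseteq[1,Z]$.

Let $F_1$ and $F_2$ be the corresponding functions~\eqref{eq:F} with unit
weights. If $G_N(\alpha)>4/H$, then $|F_1F_2|\gg NY$ for all $\beta$ in an
arc of length $2/H$. Hence
\begin{equation}
\label{eq:mixed}
\begin{split}
\lambda\left(\{\alpha\in\T:~G_N(\alpha)>4/H\}\right)
&\ll\frac H{N^2Y^2}\int_{\T^2}F_1^2F_2^2\,d\alpha\,d\beta\\
&\ll\frac{HR}{N^2Y^2},
\end{split}
\end{equation}
where $R$ is the number of solutions to
$$
h_1x_1-h_2x_2=h_3x_3-h_4x_4,\qquad h_1-h_2=h_3-h_4,
$$
with $0<|h_i|\le H$, $x_1,x_2\in\cA_1$ and $x_3,x_4\in\cA_2$.

Put $k=h_1-h_2$ and $\ell=h_1x_1-h_2x_2$. If $k=\ell=0$, then $h_1=h_2$,
$h_3=h_4$, $x_1=x_2$ and $x_3=x_4$. This gives $O(H^2NY)$ solutions.

Now let $(k,\ell)\ne(0,0)$. The first equation forces $|\ell|\le2HZ$. So for
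fixed $h_1$, $h_2$ and $x_1$, the element $x_2$ lies in an interval of length
$4HZ/|h_2|$, and takes $O(H/|h_2|)$ values. Thus there are $O(H^2N\log H)$
possibilities for $(h_1,h_2,x_1,x_2)$. For each of them it remains to solve
$$
h_3(x_3-x_4)=\ell-kx_4 .
$$
If the right-hand side is nonzero, then $x_4$ determines $h_3$ and $x_3$ up
to $N^{o(1)}$ choices. The right-hand side vanishes for at most one $x_4$,
and this gives $O(H)$ solutions. As $H\le Y$, we conclude that
$$
R\le H^2N^{1+o(1)}Y .
$$
The measure in~\eqref{eq:mixed} is therefore at most
$$
H^3N^{-1+o(1)}Y^{-1}\le N^{-3\eps+\eta+o(1)},
$$
and the result follows from Lemma~\ref{lem:BC}.

\subsection{Proof of Theorem~\ref{thm:high}}

We may assume that $P(T)=p_dT^d+p_{d-1}T^{d-1}+\ldots$ with $p_d>0$. Put
$$
H=\fl{N^{\vartheta(d,J)-\eps}},\qquad Y_j=N^{(1-2/d)^{j-1}},\quad j\ge1 .
$$
For those $j\le J$ with $Y_j\ge H$ we use the blocks
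$$
\cA_j=\{P(n):~Y_j/2<n\le Y_j\},
$$
which satisfy $\#\cA_j\gg Y_j$. Since $Y_{j+1}^d=Y_j^{d-2}$, in
Lemma~\ref{lem:nested} we can take $Z_j\ll Y_j^{d-2}$. We show that
\begin{equation}
\label{eq:Vj}
V_j\le HY_jN^{o(1)}.
\end{equation}

Write $Y=Y_j$, and consider a solution to~\eqref{eq:V} with $a=P(n)$ and
$a'=P(n')$. We have
$$
\frac{hP(n)}{h'P(n')}=1+O\left(\frac H{|h'|Y^2}\right).
$$
As $H\le Y$, the numbers $h$ and $h'$ have the same sign and comparable size.
By symmetry we may take them positive. Then there is a power of two $K\le H$
with $K\le h,h'\le CK$, where $C$ depends only on $P$.

The integers $u_n=dp_dn+p_{d-1}$ are positive, distinct and $O(Y)$, and
$$
P(n)=p_d\left(\frac{u_n}{dp_d}\right)^d\left(1+O(Y^{-2})\right).
$$
Consequently
$$
\left|\log\frac{hu_n^d}{h'u_{n'}^d}\right|\le\frac1T,
$$
where $T$ is a sufficiently small constant multiple of $KY^2/H$. By
Lemma~\ref{lem:log} and the Cauchy inequality, the number of solutions with
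this $K$ is $O((I_1I_2)^{1/2})$, where
$$
I_1=\frac1T\int_{-T}^T\Bigl|\sum_{K\le h\le CK}h^{it}\Bigr|^4dt,\qquad
I_2=\frac1T\int_{-T}^T\Bigl|\sum_{Y/2<n\le Y}u_n^{idt}\Bigr|^4dt .
$$
Applying~\eqref{eq:MV} to the squares of these sums, and using
$KH\le Y^2$, we obtain
\begin{align*}
I_1&\le(1+K^2/T)K^2N^{o(1)}\le K^2N^{o(1)},\\
I_2&\le(1+Y^2/T)Y^2N^{o(1)}\le HK^{-1}Y^2N^{o(1)}.
\end{align*}
Thus $(I_1I_2)^{1/2}\le(HK)^{1/2}YN^{o(1)}$, and summing over $K$
gives~\eqref{eq:Vj}.

For the omitted indices $j\le J$ we have $H/Y_j>1$. So
Lemma~\ref{lem:nested} shows that
\begin{align*}
\lambda\left(\{\alpha\in\T:~G_N(\alpha)>(2J+2)/H\}\right)
&\le N^{o(1)}H\prod_{j=1}^J\frac H{Y_j}\\
&\le N^{-(J+1)\eps+o(1)} .
\end{align*}
It remains to apply Lemma~\ref{lem:BC}.

\subsection{Proof of Theorem~\ref{thm:super}}

We only need the upper bound, and we may assume that the sequence is
increasing. Put
$$
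H=\fl{N^{1-\eps}},\qquad k=\lceil4/\eps\rceil,\qquad J=2k,\qquad
Y_j=N^{1-(j-1)\eps/(2J)} .
$$
For $1\le j\le J$ we take
$$
\cA_j=\{a_n:~Y_j/2<n\le Y_j\}\qquad\text{and}\qquad Z_j=a_{\fl{Y_{j+1}}} .
$$
Note that $Y_j\ge N^{1-\eps/2}$, and that $Y_j/Y_{j+1}$ is a fixed positive
power of $N$. Since $n\log(a_{n+1}/a_n)\to\infty$, for large $N$ the
logarithms of the elements of $\cA_j$ are $1/N$-separated, and
$$
a\ge N^{k+2}Z_j,\qquad a\in\cA_j .
$$
Hence in every solution to~\eqref{eq:V} the numbers $h$ and $h'$ have the
same sign, and
$$
\left|\log\frac{ha}{h'a'}\right|\le\frac1T,\qquad T=N^k .
$$
By Lemma~\ref{lem:log} and the H\"older inequality,
$V_j\ll I_1^{1/k}I_2^{1-1/k}$, where now
$$
I_1=\frac1T\int_{-T}^T\Bigl|\sum_{h=1}^Hh^{it}\Bigr|^{2k}dt,\qquad
I_2=\frac1T\int_{-T}^T\Bigl|\sum_{a\in\cA_j}a^{it}\Bigr|^{2k/(k-1)}dt .
$$
Since $T\ge H^k$, the bound~\eqref{eq:MV} gives $I_1\le H^kN^{o(1)}$. In
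$I_2$ we estimate the part of the exponent above $2$ trivially and
use~\eqref{eq:MV} again, getting $I_2\ll Y_j^{1+2/(k-1)}$. Therefore
$$
\frac{V_j}{(\#\cA_j)^2}\le HY_j^{-1+1/k}N^{o(1)}\le N^{-\eps/4+o(1)} .
$$
As $J\eps/4\ge2$, Lemma~\ref{lem:nested} yields
$$
\lambda\left(\{\alpha\in\T:~G_N(\alpha)>(2J+2)/H\}\right)\le N^{-1+o(1)}.
$$
By Lemma~\ref{lem:BC}, the exponent $1$ is admissible.

\section{Comments and Open Questions}

\subsection{Limits of the arguments}

In the proof of Theorem~\ref{thm:quad}, the diagonal terms alone contribute
about $H^2N^2$ to the fourth moment of $F$ over $\T^2$. Excluding gaps in
this way requires that moment to be $o(N^4/H)$. So $2/3$ is the limit of the
fourth moment method, and a larger exponent for the squares needs a new
input.

In the proof of Theorem~\ref{thm:dense}, the set $\cU_q$ has density about
$1/L$, and we have to show that it does not contain progressions of length
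$L$ with almost all differences. This is a problem of the type addressed by
the arithmetic Kakeya conjecture, see~\cite{GrRu}. Any stronger lower bound
for the size of such sets in the range~\eqref{eq:sizes} would feed directly
into the argument. The exponent $19/33$ has no special significance.

\subsection{Open questions}

The main remaining question is whether the exponent $1$ is admissible for
every nonconstant polynomial and for the primes. A first step would be to
replace $1-2/\sqrt d$ in Corollary~\ref{cor:poly} by $1-O(1/d)$.

It is also not known whether some fixed exponent larger than $1/2$ is
admissible for all increasing sequences of integers. Our proofs use either
the density of the sequence, or its algebraic form, or the presence of terms
of very different sizes. None of them applies to an arbitrary set of $N$
integers below $N^{3/2}$, which seems to be a natural test case.

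\end{document}
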